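# Isotropic solutions of the vacuum weighted Einstein equation: wave fronts, rigidity and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez and Mojón-Álvarez proved that an isotropic solution of the vacuum weighted Einstein equation is Ricci-flat, a Brinkmann wave with 2-step nilpotent Ricci operator, or a Kundt spacetime with 3-step nilpotent Ricci operator. We determine, in every dimension and with no curvature hypothesis, exactly which Riemannian manifolds occur as wave fronts. We classify solutions near a compact front, and show that the 3-step case never occurs on a compact or spatially compact spacetime. In contrast, it occurs on a geodesically complete spacetime if and only if the dimension is at least four. The method also shows that a Ricci-flat Kundt spacetime is, near a compact front, a near-horizon geometry unless it has a parallel null vector field.

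## 1. Introduction

Let $(M,g)$ be a connected Lorentzian manifold of dimension $n=m+2\ge3$, with Ricci tensor $\rho$ and Ricci operator $\operatorname{Ric}$. All manifolds are smooth and without boundary. An *isotropic solution* is a triple $(M,g,h)$, with $h>0$ nonconstant, such that for some constant $\Lambda$
$$
h\rho-\operatorname{Hes}_h+(\Box h+\Lambda)g=0,\qquad g(\nabla h,\nabla h)=0. \tag{1}
$$
We allow $h$ to have critical points and put $M^*=\{dh\neq0\}$.

### Previous results

The main theorem of Brozos-Vázquez and Mojón-Álvarez [1] gives three possibilities:

1. $\rho=0$ and $\operatorname{Hes}_h=0$.
2. $\operatorname{Ric}$ is 2-step nilpotent and $\nabla h$ spans a parallel line field.
3. $\operatorname{Ric}$ is 3-step nilpotent and $g$ is Kundt.

They also found all solutions for $n=3$. Their later papers treat locally conformally flat solutions and four-dimensional solutions with harmonic curvature [2], and four-dimensional pr-waves [3]. The geodesically complete isotropic examples in [1, 3] are plane waves.

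The Ricci tensor of a general Kundt metric is known [4, 5]. The fronts of a vacuum Kundt spacetime satisfy the near-horizon equation (F) below [5, 6]. Such a spacetime is a near-horizon geometry *if it contains a transversal horizon* [5, 7]; the case without one is left open in [5]. Dunajski and Lucietti [8] proved that non-gradient compact solutions of (F) have a Killing field; see also [9]. Waves with compact fronts that are *assumed* to have a parallel null vector field are related to curves of Ricci-flat metrics in [10].

### New results

A *front* is a connected spacelike submanifold $\Sigma^m\subset M^*$ contained in a level set of $h$. It carries the induced metric $\gamma$ and a 1-form $\omega$ defined by
$$\nabla_Y\nabla h=\omega(Y)\nabla h\qquad(Y\perp\nabla h).$$
We shall see that on $M^*$
$$
\operatorname{Ric}^2=h^{-2}|\omega|^2\,dh\otimes\nabla h. \tag{2}
$$
So case 3 holds exactly where $\omega\ne0$.

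The symbols $D,\operatorname{div},\Delta=\operatorname{div}d$ and $\langle\,,\rangle$ refer to $\gamma$, which we use to identify vectors and 1-forms. The near-horizon equation is
$$
\rho^\gamma+2\operatorname{Sym}D\omega-2\,\omega\otimes\omega=0. \tag{F}
$$
For a family $\gamma_v$ we write a dot for $\partial_v$ and set $B=\frac12\dot\gamma$, $b=\operatorname{tr}_\gamma B$. In equations on $\Sigma$, the differential $d$ is taken at fixed $v$. A bar denotes the mean over a compact $\Sigma$.

**Theorem A (the fronts).**

(a) A connected Riemannian manifold with a 1-form, $(\Sigma,\gamma,\omega)$, is a front of an isotropic solution if and only if it satisfies (F) and either $\Sigma$ is noncompact or $\omega=0$.

(b) Every smooth family $(\gamma_v,\omega_v)$ of solutions of (F), with any $h(v)>0$ such that $\dot h\neq0$, is locally the family of fronts of an isotropic solution with density $h(v)$.

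Compact solutions of (F) with $\omega\not\equiv0$ exist for every $m\geq2$, for instance the extremal Kerr horizon times a flat torus. By (a), they are not fronts, but become fronts once a point is removed.

**Theorem B (rigidity).** Let $(M,g,h)$ be an isotropic solution.

(a) Every compact front $\Sigma$ has a neighbourhood isometric to an open subset of $\mathbb R\times I\times\Sigma$, where $I$ is an interval, with
$$g=2\,dv\,dr+2P(v,x)\,dv^2+\gamma_v,\qquad h=h(v).$$
Here each $\gamma_v$ is Ricci-flat, $\operatorname{div}B=0$, $b=b(v)$, and
$$
\Delta P=\overline{|B|^2}-|B|^2,\qquad \ddot h+\big(\dot b+\overline{|B|^2}\big)h=0. \tag{3}
$$
The null field $\partial_r$ is parallel, and $g$ is locally a plane wave if $n\le4$. Conversely, all such data with $h>0$ nonconstant define isotropic solutions.

(b) The form $\omega$ vanishes on every compact component of a level set of $h|_{M^*}$.

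(c) Suppose that $M$ is compact, or that it has a smooth spacelike Cauchy hypersurface on which the level sets of $h$ are compact. Then $\operatorname{Ric}^2=0$ on $M$, and $\nabla h$ spans a parallel line field on $M^*$.

(d) For every $n\geq4$ there are compact isotropic solutions with $\operatorname{Ric}\not\equiv0$.

**Theorem C (completeness).** A geodesically complete isotropic solution with $\operatorname{Ric}^2\not\equiv0$ exists in dimension $n$ if and only if $n\ge4$. For $n\geq 4$ there is a real-analytic one on $\mathbb R^n$ with $dh$ nowhere zero.

Call $v$ a *Kundt function* if $\ell=\nabla v$ is null and nowhere zero, and $\operatorname{Hes}_v$ vanishes on $\ell^\perp\times\ell^\perp$. Fronts and $\omega$ are defined for $v$ as they were for $h$. The next theorem removes the transversal-horizon hypothesis of [5].

**Theorem D (ordinary vacuum).** Let $\Sigma$ be a compact front of a Kundt function on a Ricci-flat spacetime. If $\omega\equiv0$ on $\Sigma$, there is a parallel null vector field near $\Sigma$. Otherwise a neighbourhood of $\Sigma$ is isometric to an open subset of the near-horizon geometry
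$$2\,dv\,(dr+2r\omega)+r^2(2|\omega|^2-\operatorname{div}\omega)\,dv^2+\gamma,$$
with $\gamma$ and $\omega$ independent of $v$.

To my knowledge Theorems A–D are new. Section 2 is a weighted version of the computations in [4, 5], and is included to make the proofs self-contained.

## 2. The reduced equations

**Lemma 1** ([1]). An isotropic solution satisfies $\Lambda=\Box h=0$ and $h\rho=\operatorname{Hes}_h$. Moreover $h$ is a Kundt function on $M^*$.

*Proof.* The divergence of (1) shows that the scalar curvature $\tau$ is constant. The trace gives $h\tau+(n-1)\Box h+n\Lambda=0$, so $\nabla h(\Box h)=0$. Also $\operatorname{Hes}_h(\nabla h,\cdot)=0$, and hence $\rho(\nabla h,\nabla h)=0$.

Bochner's formula now gives $g(\operatorname{Hes}_h,\operatorname{Hes}_h)=0$. On $M^*$ this is the squared norm of the form induced by $\operatorname{Hes}_h$ on the Euclidean space $\nabla h^\perp/\mathbb R\nabla h$. That form therefore vanishes, and so does its trace $\Box h$. Thus $h\tau+n\Lambda=0$ on $M^*$, which forces $\tau=\Lambda=0$. Then $\Box h=0$ everywhere. ∎

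Let $v$ be any Kundt function, let $h=h(v)>0$, and put
$$S=\rho-h^{-1}\operatorname{Hes}_h,\qquad q=\dot h/h,\qquad \vartheta=b+q.$$
We have $\Box h=0$ automatically. The equation $S=0$ describes isotropic solutions when $q\neq0$, and Ricci-flat metrics when $h=1$.

Near any point, or near any compact front, choose a hypersurface $I\times\Sigma$ whose slices $\{v\}\times\Sigma$ are fronts. Flow it along $\ell=\nabla v$, with flow parameter $r$. Then
$$
g=2\,dv\,(dr+W_i\,dx^i)+F\,dv^2+\gamma_{ij}(v,x)\,dx^idx^j, \tag{4}
$$
because $g(\partial_r,\cdot)=dv$ and $\partial_r\gamma_{ij}=2\operatorname{Hes}_v(\partial_i,\partial_j)=0$. Conversely, $v$ is a Kundt function for every metric (4). We work on domains that meet each $r$-line in an interval containing $0$.

Define
$$L\psi=\operatorname{div}(d\psi+2\psi\omega),\qquad F_2=2|\omega|^2-\operatorname{div}\omega .$$

**Proposition 2.** The metric (4) satisfies $S=0$ if and only if the following hold.

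(i) $W=2r\omega+A$ and $F=r^2F_2+2rk+2P$, with $\omega,A,k,P$ independent of $r$.

(ii) Each $(\gamma_v,\omega_v)$ satisfies (F).

(iii) The expressions (6) and (7) below vanish at $r=0$.

If $A=0$, condition (iii) reads
$$
\operatorname{div}B-\dot\omega-\vartheta\omega+d(k-\vartheta)=0, \tag{M}
$$
$$
LP+\dot\vartheta+k\vartheta+|B|^2+q^2=0. \tag{R}
$$
In particular, every solution of the form (4) extends to a solution on $\mathbb R\times I\times\Sigma$.

*Proof.* Write a prime for $\partial_r$. Use the frame
$$\ell=\partial_r,\qquad e_i=\partial_i-W_i\partial_r,\qquad N=\partial_v-\tfrac12F\partial_r,$$
whose nonzero products are $g(\ell,N)=1$ and $g(e_i,e_j)=\gamma_{ij}$. Set
$$\omega=\tfrac12W',\quad \kappa=\tfrac12F',\quad \Omega_{ij}=e_iW_j-e_jW_i,\quad E_i=\tfrac12e_iF-NW_i,\quad C=B+\tfrac12\Omega .$$
The brackets are
$$[\ell,e_i]=-2\omega_i\ell,\quad[\ell,N]=-\kappa\ell,\quad[e_i,e_j]=-\Omega_{ij}\ell,\quad[N,e_i]=E_i\ell.$$
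Let $\Gamma^k_{ij}$ be the Christoffel symbols of $\gamma_v$. The following connection is metric and torsion-free, so it is the Levi-Civita connection:
$$
\begin{aligned}
\nabla_\ell\ell&=0,&\nabla_\ell e_j&=-\omega_j\ell,&\nabla_\ell N&=\omega^ie_i,\\
\nabla_{e_i}\ell&=\omega_i\ell,&\nabla_{e_i}e_j&=\Gamma^k_{ij}e_k-C_{ij}\ell,&\nabla_{e_i}N&=C_i{}^je_j-\omega_iN,\\
\nabla_N\ell&=\omega^ie_i+\kappa\ell,&\nabla_Ne_j&=C_j{}^ke_k-\omega_jN+E_j\ell,&\nabla_NN&=-E^ie_i-\kappa N.
\end{aligned}\tag{5}
$$
Thus $\omega$ is the form defined in the introduction. The only nonzero components of $\operatorname{Hes}_v$ are $\operatorname{Hes}_v(e_i,N)=\omega_i$ and $\operatorname{Hes}_v(N,N)=\kappa$. Taking $v=h$ and using Lemma 1 gives (2).

Let $\operatorname{Div}$ be the spacetime divergence and put $t(Y,Z)=\operatorname{tr}(\nabla Y\circ\nabla Z)$. The Ricci identity says
$$\rho(Y,Z)=\operatorname{Div}\nabla_YZ-Y(\operatorname{Div}Z)-t(Y,Z).$$
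From (5),
$$\operatorname{Div}\ell=0,\qquad \operatorname{Div}e_i=\Gamma^k_{ki}-2\omega_i,\qquad \operatorname{Div}N=b-\kappa.$$
At a point where the $\Gamma^k_{ij}$ vanish, we also have $t(\ell,\ell)=t(\ell,e_i)=t(\ell,N)=0$ and
$$t(e_i,e_j)=2\omega_i\omega_j,\qquad t(e_i,N)=\kappa\omega_i-2B_{ij}\omega^j,$$
$$t(N,N)=|B|^2-\tfrac14\Omega_{ij}\Omega^{ij}+2\langle\omega,E\rangle+\kappa^2 .$$

Hence $S(\ell,\ell)=0$ and $S(e_i,\ell)=\omega_i'$. Assume from now on that $\omega'=0$, so that $\Omega'_{ij}=2(\partial_i\omega_j-\partial_j\omega_i)$. With $\mathcal D_i=D_i-W_i\partial_r$, the other components are
$$S(N,\ell)=\kappa'-F_2,\qquad S(e_i,e_j)=\rho^\gamma_{ij}+D_i\omega_j+D_j\omega_i-2\omega_i\omega_j,$$
$$
S(e_i,N)=\mathcal D^jC_{ij}-\Omega_{ij}\omega^j-\dot\omega_i-\vartheta\omega_i+e_i(\kappa-\vartheta), \tag{6}
$$
$$
S(N,N)=-\mathcal D^iE_i-\dot\vartheta-\kappa\vartheta-|B|^2-q^2+\tfrac14\Omega_{ij}\Omega^{ij}. \tag{7}
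$$
This proves that (i)–(iii) are necessary. If $A=0$, then along $r=0$ we have $\mathcal D=D$, $\Omega=0$, $\kappa=k$ and $E=dP+2P\omega$. This gives (M) and (R).

Conversely, assume (i) and (ii). Then $\tau=\operatorname{tr}S=0$, so $\operatorname{Div}(hS)=\frac12h\,d\tau-d\Box h=0$. With indices raised,
$$hS=\ell\otimes\alpha+\alpha\otimes\ell+\beta\,\ell\otimes\ell,\qquad\alpha=\alpha^ie_i.$$
Therefore
$$\nabla_\ell\alpha+\nabla_\alpha\ell+(\operatorname{Div}\alpha+\beta')\ell=0 .$$
The $e_i$-components give $(\alpha^i)'=0$, so $\alpha=0$ by (iii). Then $\beta'=0$, so $\beta=0$ by (iii). ∎

For example, $\gamma=dx^2$, $\omega=-dx/x$ and $h=v$ recover the three-dimensional Kundt solutions of [1].

**Coordinate changes.** Let $\Sigma$ be compact, and work in the extended solution on $\mathbb R\times I\times\Sigma$.

* **(G1)** We can arrange $A=0$ by reparametrizing $\Sigma$ with the flow $\chi_v$ of $-A$. Along $r=0$ the new coordinate field is $\partial_v-A^i\partial_i$, which is orthogonal to the fronts. The new $\gamma,\omega,b,P$ are the pullbacks under $\chi_v$ of $\gamma,\ \omega,\ b-\operatorname{div}A,\ P-\frac12|A|^2$.

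* **(G2)** If $A=0$, the substitution $r=\tilde r+\psi(v,x)$ produces $A=d\psi+2\psi\omega$. After a further application of (G1), the new $b$ and $P$ are the pullbacks of
$$
b-L\psi,\qquad P+\dot\psi+k\psi+\tfrac12F_2\psi^2-\tfrac12|d\psi+2\psi\omega|^2. \tag{8}
$$

* **(G3)** The change $\tilde v=f(v)$, $\tilde r=r/\dot f$ preserves $A=0$. It replaces $B,P,k$ by $B/\dot f$, $P/\dot f^2$, $(\ddot f+k\dot f)/\dot f^2$. So if $k$ depends only on $v$, we can arrange $k=0$.

## 3. Construction of solutions

**Sufficiency in Theorem A(a).** If $\omega=0$, then $\gamma$ is Ricci-flat. Take $g=2\,dv\,dr+\gamma$ and $h=v>0$.

Now let $\Sigma$ be noncompact, and let $L$ be the operator of the given pair $(\gamma,\omega)$. Malgrange's theorem [11, Ch. III] says that an elliptic operator on a connected noncompact manifold is surjective on $C^\infty$ if its adjoint has the unique continuation property. Real scalar second-order elliptic operators have this property [12]. So there is a smooth $P_0$ with $LP_0=1$.

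For any $h(v)>0$ with $\dot h\ne0$ and $h(0)=1$, set
$$
\gamma_v=h^{-2/m}\gamma,\quad\omega_v=\omega,\quad A=0,\quad k=0,\quad P=-\Big(1+\frac1m\Big)q^2h^{-2/m}P_0. \tag{9}
$$
Equation (F) is invariant under constant rescaling of the metric, so it holds for each $v$. We have $B=-\frac qm\gamma_v$, hence $\vartheta=0$, $\operatorname{div}B=0$ and $|B|^2=q^2/m$. Thus (M) holds. The operator of $(\gamma_v,\omega)$ is $h^{2/m}L$, so (R) holds too. The front $\{r=v=0\}$ is $(\Sigma,\gamma,\omega)$. ∎

**Proof of Theorem A(b).** Define $g$ by Proposition 2(i), with $k=-\frac12\operatorname{div}A$ and with $A,P$ to be found.

At $r=0$ the expression (6) does not involve $P$ and is affine in $A$. Its second-order terms are
$$\tfrac12D^j(D_iA_j-D_jA_i)-\tfrac12D_iD^jA_j,$$
so its principal part is $-\frac12D^jD_jA_i$. On a small ball, and for $v$ in a small interval, the Dirichlet problem for this system is coercive by the Poincaré inequality. It therefore has a unique solution with zero boundary values, and this solution is smooth in $(v,x)$.

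With $A$ fixed, (7) at $r=0$ equals $-LP$ plus a known function. Solve for $P$ in the same way, and apply Proposition 2. ∎

## 4. Compact fronts

Let $\Sigma$ be compact and connected. By the strong maximum principle, the kernel of $L^*=\Delta-2\langle\omega,d\,\cdot\rangle$ consists of the constants. Hence the image of $L$ is the space of functions of mean zero.

The kernel of $L$ is spanned by a positive function $\Phi$; see [8] or [9, Lemma 1]. Following [8], put
$$K=d\Phi+2\Phi\omega,\qquad\text{so that }\operatorname{div}K=0 .$$

**Lemma 3.** Let $(\gamma_v,\omega_v)$ be a smooth family of solutions of (F) with $db=0$. Then $Y=\operatorname{div}B+\dot\omega$ satisfies
$$
\operatorname{div}Y=2\langle\omega,Y\rangle,\qquad \int_\Sigma\langle K,Y\rangle=0. \tag{10}
$$

*Proof.* Let $s$ be the scalar curvature of $\gamma$. The trace of (F) is $\frac12s+\operatorname{div}\omega-|\omega|^2=0$. Since $db=0$, the standard variation formulas give
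$$
\begin{aligned}
\tfrac12\dot s&=\operatorname{div}\operatorname{div}B-\langle B,\rho^\gamma\rangle,\\
\partial_v\operatorname{div}\omega&=\operatorname{div}\dot\omega-2\langle\operatorname{div}B,\omega\rangle-2\langle B,D\omega\rangle,\\
-\partial_v|\omega|^2&=-2\langle\omega,\dot\omega\rangle+2B(\omega,\omega).
\end{aligned}
$$
Add these equations. The terms containing undifferentiated $B$ cancel by (F), leaving the first identity. Multiplying it by $\Phi$ and integrating by parts gives the second. ∎

The next lemma is known: part (a) is due to Dunajski and Lucietti [8], and part (b) to Chruściel, Reall and Tod [13]. Lemma 3 gives a short proof of (a).

**Lemma 4.** For a compact solution of (F):

(a) $K$ is a Killing field.

(b) If $K\equiv0$, then $\omega\equiv0$.

*Proof.* (a) Apply Lemma 3 to the pullbacks of $(\gamma,\omega)$ under the flow of $K$. Here $B=\operatorname{Sym}DK$, $b=0$ and $\dot\omega=\mathcal L_K\omega$. We obtain
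$$0=-\int|\operatorname{Sym}DK|^2+\int K(\omega(K)).$$
The last integral vanishes because $\operatorname{div}K=0$.

(b) Put $\phi=\sqrt\Phi$. Then $\omega=-d\log\phi$, and (F) becomes $\phi\rho^\gamma=2D^2\phi$. Taking the divergence and using the Bianchi identity gives $d(\phi\Delta\phi+|d\phi|^2)=0$. So $\Delta\Phi$ is constant. By compactness $\Phi$ is constant, and $\omega=0$. ∎

The next proposition is the main step. Its proof compares the variation of angular momentum prescribed by (M) with the one prescribed by (F). This is analogous to combining the entropy law and the entropy variation law for extremal horizons [14].

**Proposition 5.** Let $S=0$ on $\mathbb R\times I\times\Sigma$, with $\Sigma$ compact. There are coordinates with $A=0$ and $db=0$. In any such coordinates,
$$\vartheta=0,\qquad q=0,\qquad B=0$$
for all $v$ in the open set $J=\{v:\omega_v\not\equiv0\}$.

*Proof.* Arrange $A=0$ by (G1). Solve $L\psi=b-\bar b$ with $\int\psi=0$. The solution is smooth in $v$, because $(\psi,c)\mapsto(L\psi+c,\int\psi)$ is a smooth family of isomorphisms $C^{j+2,\alpha}\times\mathbb R\to C^{j,\alpha}\times\mathbb R$ for every $j$. By (8), the change (G2) gives $db=0$. Thus $\vartheta=\vartheta(v)$.

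Fix $v\in J$. Since $K$ is Killing, $\int\langle K,\operatorname{div}B\rangle=0$. By Lemma 3 it follows that $\int\langle K,\dot\omega\rangle=0$.

Now pair (M) with $K$ and integrate. Exact forms integrate to zero against $K$, and $2\omega=K/\Phi-d\log\Phi$. Hence
$$
0=\vartheta\int\langle K,\omega\rangle=\frac\vartheta2\int\frac{|K|^2}{\Phi}.
$$
By Lemma 4(b), $K\not\equiv0$. So $\vartheta=0$ on $J$, and $\dot\vartheta=0$ there because $J$ is open. Integrating (R) now gives $\int(|B|^2+q^2)=0$. ∎

**Necessity in Theorem A(a).** Every front satisfies (F) by Proposition 2. Near a compact front of an isotropic solution we have $q\neq0$. Proposition 5 then forces $J=\emptyset$, so $\omega=0$. This completes the proof of Theorem A. ∎

**Proof of Theorem B(a).** Use the coordinates of Proposition 5. We have just seen that $\omega=0$ for all $v$, so each $\gamma_v$ is Ricci-flat.

Equation (M) reads $\operatorname{div}B+dk=0$, and (10) gives $\operatorname{div}\operatorname{div}B=0$. So $\Delta k=0$, whence $k=k(v)$ and $\operatorname{div}B=0$. Arrange $k=0$ by (G3). Then $\partial_r$ is parallel by (5), and (R) becomes
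$$\Delta P+|B|^2+\dot b+\ddot h/h=0.$$
Splitting this into its mean and its mean-zero part gives (3). The converse follows from Proposition 2.

If $m=1$, then $B=b\gamma$ is parallel. If $m=2$, the orientation cover of $\Sigma$ consists of flat tori. The trace-free part of $B$ is divergence-free, so it is the real part of a holomorphic quadratic differential there, and again $B$ is parallel.

In both cases $D$ is therefore independent of $v$, and $P=P(v)$ by (3). Absorb $P$ into $r$ and use affine coordinates on $\Sigma$. This gives the plane wave $2\,dv\,dr+\gamma_{ij}(v)dx^idx^j$. ∎

**Proof of Theorem D.** Apply Proposition 5 with $h=1$. On $J$, equation (M) gives $\dot\omega=dk$, and (10) gives $L^*k=0$. Hence $k=k(v)$ and $\dot\omega=\dot\gamma=0$ on $J$. By continuity $J$ is also closed in $I$, so $J=\emptyset$ or $J=I$.

If $J=\emptyset$, the proof of Theorem B(a) gives a parallel null field.

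Suppose $J=I$. We may take $\Phi$ independent of $v$. Equation (R) gives $LP=0$, so $P=p(v)\Phi$. Apply (G2) with $\psi=f(v)\Phi$. This preserves $b=0$, and by (8) the new $P$ is the pullback of
$$\Phi\,\big(p+\dot f+kf+\tfrac12af^2\big),\qquad a=\Phi F_2-|K|^2/\Phi .$$
The conclusions above also hold in the new coordinates, so this function lies in $\ker L$. Taking $f=1$ shows that $a$ is constant.

After shrinking $I$, we can therefore solve the Riccati equation $p+\dot f+kf+\frac12af^2=0$. This gives $P=0$. Finally, (G3) gives $k=0$, and the metric has the stated form. ∎

## 5. Compact level sets and compact spacetimes

A compact level set need not contain a compact front, so Theorem B(b) needs a separate argument.

We use two facts about an oriented, transversally oriented Riemannian foliation of a compact manifold with a bundle-like metric.

* The $L^2$-projection of the mean curvature form onto the basic forms is smooth and closed (Álvarez López [15]).
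* Transversally elliptic basic operators obey the usual Fredholm theory on basic functions (El Kacimi-Alaoui [16]). In particular, the basic Laplacian plus a basic first-order operator has index zero.

**Proof of Theorem B(b).** Let $\mathcal N$ be the compact component, and take $v=h$. The orbits of $\ell$ form a Riemannian foliation of $\mathcal N$ with transverse metric $\gamma$. The form $\omega$ is basic, and (F) holds on local transversals. Below, $D$, $\operatorname{div}$ and $\Delta$ act on basic tensors through these transversals. We pass to a double cover if $\mathcal N$ is not orientable.

*Step 1: an integral identity.* Choose a null field $\tilde N$ along $\mathcal N$ with $g(\tilde N,\ell)=1$, and let $\theta=g(\tilde N,\cdot)|_{T\mathcal N}$. The metric $\theta^2+\gamma$ is bundle-like, and its mean curvature form is $\eta=\mathcal L_\ell\theta$. In the coordinates (4) we can write
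$$\tilde N=N+z^ie_i-\tfrac12|z|^2\ell,\qquad \theta=dr+W+z,\qquad\eta=2\omega+z'.$$
The globally defined function $\tilde\kappa=\operatorname{Hes}_v(\tilde N,\tilde N)$ equals $\kappa+2\langle\omega,z\rangle$. Since $\kappa'=F_2$,
$$
\ell(\tilde\kappa)=-\operatorname{div}\omega-2|\omega|^2+2\langle\omega,\eta\rangle. \tag{11}
$$

The volume form of $\mathcal N$ is locally $dr\wedge\mathrm{vol}_\gamma$, so $\ell$ preserves it. For a basic 1-form $\alpha$, the dual field $\alpha^i(\partial_i-(W_i+z_i)\partial_r)$ has divergence $\operatorname{div}\alpha-\langle\alpha,\eta\rangle$. Therefore
$$\int_{\mathcal N}\operatorname{div}\alpha=\int_{\mathcal N}\langle\alpha,\eta\rangle.$$

Let $f$ be a basic function. Multiply (11) by $e^f$, integrate, and use the last formula with $\alpha=e^f\omega$. Writing $\eta_b$ for the basic projection of $\eta$, we get
$$
2\int_{\mathcal N}e^f|\omega|^2=\int_{\mathcal N}e^f\langle\omega,\eta_b+df\rangle. \tag{12}
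$$

*Step 2: the choice of $f$.* Consider $\mathcal A=\Delta-2\langle\omega,d\,\cdot\rangle$ on basic functions. By the maximum principle on local transversals, its kernel is $\mathbb R$ and its image does not contain $1$. Since its index is zero, every basic function is a constant plus an element of its image.

We can therefore choose $f$ so that the closed basic form $\xi=\eta_b+df$ satisfies
$$\operatorname{div}\xi-2\langle\omega,\xi\rangle=\text{const}.$$
Bochner's formula and (F) then give
$$
\tfrac12\mathcal A|\xi|^2=|D\xi|^2+(\rho^\gamma+2D\omega)(\xi,\xi)=|D\xi|^2+2\langle\omega,\xi\rangle^2 .
$$
By the strong maximum principle $|\xi|^2$ is constant, so $\langle\omega,\xi\rangle=0$. Now (12) gives $\omega=0$. ∎

**Proof of Theorem B(c).** Suppose first that $M$ is compact. By Sard's theorem, points on regular level sets are dense in $M^*$. So $\omega=0$ on $M^*$ by (b) and continuity.

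Suppose instead that $\mathcal C$ is a Cauchy hypersurface as in the statement. The restriction $h|_{\mathcal C}$ is a submersion on $\mathcal C\cap M^*$, since a nonzero null vector is never normal to $\mathcal C$. The components of its regular level sets are compact fronts. By Theorem A(a) and Sard's theorem, $\omega=0$ on $\mathcal C\cap M^*$. Each maximal integral curve of $\nabla h$ in $M^*$ is an inextendible null geodesic, so it meets $\mathcal C$. Since $\omega'=0$, we again get $\omega=0$ on $M^*$.

In both cases (5) shows that $\nabla h$ is recurrent on $M^*$, and (2) gives $\operatorname{Ric}^2=0$ on the closure of $M^*$. Outside that closure $h$ is locally constant, so $\rho=0$ by Lemma 1. ∎

**Proof of Theorem B(d).** The forms $dx$, $dy$ and $dr+x\,dy$ descend to a compact Heisenberg nilmanifold. On its product with the circle $v\in\mathbb R/2\pi\mathbb Z$, take
$$g=2\,dv\,(dr+x\,dy)+\gamma_v,\qquad h=4+\cos v,$$
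where $\gamma_v$ has determinant one and coefficients in $dx,dy$ that depend only on $v$.

Here $\omega,\kappa,E,b$ vanish and $\Omega_{ij}\Omega^{ij}=2$. The expression (6) vanishes, and by (7) the only remaining equation is
$$|B|^2=\tfrac12-\ddot h/h .$$
The right side is at least $\frac16$. The unimodular inner products on $\mathbb R^2$ form a hyperbolic plane in which $|B|$ is the speed of $\gamma_v$. That plane contains circles of every length, so there is a smooth $2\pi$-periodic curve with the required speed.

The resulting solution has $\rho=(\ddot h/h)\,dv^2\not\equiv0$. For $n>4$, take its product with a flat torus. ∎

## 6. Proof of Theorem C

### Dimension three

Suppose $\omega\ne0$ at a point of $M^*$. Let $c$ be the geodesic from that point with $\dot c(0)\perp\nabla h$ and $\omega(\dot c(0))=1$. By (5), while $c$ stays in $M^*$ it remains in its level set and projects locally to a geodesic of $\gamma$.

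For $m=1$, equation (F) reads $D\omega=\omega\otimes\omega$. Hence $\omega(\dot c)=1/(1-t)$, and along $c$ the field $\nabla h$ is $(1-t)^{-1}$ times a nonzero parallel field. So $c$ cannot leave $M^*$ before $t=1$, and it cannot be defined at $t=1$. Thus $M$ is incomplete.

### The example

It suffices to treat $n=4$, since we may take products with Euclidean space.

On $\mathbb R^2$, with coordinate $z$ and polar angle $\beta$, put $\phi=1+|z|^2$ and $y=\log\phi$. Define
$$
\gamma=\frac4\phi|dz|^2+\Big(1+\frac1\phi\Big)d\phi^2=\frac{d\phi^2}{1-1/\phi}+4\Big(1-\frac1\phi\Big)d\beta^2,\qquad\omega=-dy .
$$
This is the Euclidean Schwarzschild cigar. It satisfies
$$|d\phi|^2=1-1/\phi,\qquad D^2\phi=\tfrac12\phi^{-2}\gamma,\qquad\rho^\gamma=\phi^{-3}\gamma.$$
Hence (F) holds and $F_2=\phi^{-2}$. Since $L(\phi^2f)=\operatorname{div}(\phi^2df)$, we have $L(\phi^2)=0$ and $L(\phi^2y)=1$.

Apply (9) with $P_0=\phi^2y$, and add to $P$ the homogeneous solution $\frac12h\phi^2$. Substitute $r=\phi^2\sigma$ and $du=h\,dv$, and choose $h=e^{\arctan u}$. We obtain the following real-analytic isotropic solution on $\mathbb R^4$:
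$$
g=h^{-1}\tilde g,\qquad \tilde g=\phi^2\big[2\,du\,d\sigma+(1+\sigma^2-c(u)y)\,du^2\big]+\gamma,\qquad c(u)=\frac3{(1+u^2)^2}.
$$
With $c$ replaced by $0$, the metric $\tilde g$ is the four-dimensional version of Witten's bubble [17]. By (2), $\operatorname{Ric}^2\neq0$ wherever $z\neq0$. It remains to prove that $g$ is complete.

### Completeness

Consider a geodesic whose velocity has squared norm $\varepsilon\in\mathbb R$, and put $w(u)=\varepsilon/h(u)$. Both $w$ and $w_u$ are bounded. Let $p_u,a,p$ be the momenta conjugate to $u,\sigma,z$, and define
$$2H=|p|_\gamma^2+\phi^{-2}\big(2p_ua-(1+\sigma^2-cy)a^2\big)-w.$$
The geodesic Hamiltonian of $g$ equals $hH+\varepsilon/2$. So the geodesic is a reparametrized trajectory of $H$ on $\{H=0\}$. Since $h$ and $1/h$ are bounded, it suffices to show that such a trajectory stays in a compact subset of $T^*\mathbb R^4$ on every bounded time interval.

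From now on a dot denotes the time derivative along this trajectory, and $C$ denotes constants that may depend on it. Hamilton's equations, together with $H=0$, give
$$
\dot u=\frac a{\phi^2},\qquad \dot a=\sigma a\,\dot u,\qquad 2\dot p_u=w_u-c_uya\,\dot u,
$$
$$
\dot z=p,\qquad \frac{Dp}{dt}=\big(w-|p|^2-\tfrac12ca\,\dot u\big)\,dy .
$$
Thus $a$ either vanishes identically or never vanishes. So $u$ is monotone, and
$$
\int c\,|\dot u|\,dt\le\int_{\mathbb R}c(u)\,du<\infty. \tag{13}
$$

Define
$$G=2p_u+cya,\qquad Z=\phi\sqrt{1+|p|^2},\qquad Q=\sqrt{G^2+Z^2}\ge1.$$
The equations of motion give
$$
\dot G=w_u+c\,\dot u\,(\phi^2\dot y+y\sigma a),\qquad
\dot Z=\frac{\phi\dot y}{\sqrt{1+|p|^2}}\big(1+w-\tfrac12ca\,\dot u\big). \tag{14}
$$
Since $|d\phi|\le1$, we have $|\phi\dot y|\le|p|$ and $|\phi^2\dot y|\le Z$. Also $0\le y\le\log Q$.

The constraint $H=0$ reads
$$(1+\sigma^2)a^2=aG+\phi^2(|p|^2-w),$$
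so $|a|+|\sigma a|\le CQ$. Inserting these bounds into (14) gives
$$
|\dot Q|\le C\,(1+c|\dot u|)\,Q\,(1+\log Q).
$$
By (13), $\log(1+\log Q)$ is bounded on bounded time intervals.

It follows that $z,p,a,\sigma a,p_u$ and $u$ are bounded on such intervals. Finally,
$$\dot\sigma=\phi^{-2}\big(p_u-(1+\sigma^2-cy)a\big),$$
and $\sigma a$ is bounded, so $|\dot\sigma|\le C(1+|\sigma|)$. Hence $\sigma$ is bounded as well. Every timelike, null and spacelike geodesic is therefore complete. ∎

## References

1. M. Brozos-Vázquez, D. Mojón-Álvarez, *Vacuum Einstein field equations in smooth metric measure spaces: the isotropic case*, arXiv:2203.08247.
2. M. Brozos-Vázquez, D. Mojón-Álvarez, *The vacuum weighted Einstein field equations*, Math. Z. 310 (2025), 44.
3. M. Brozos-Vázquez, D. Mojón-Álvarez, *The vacuum weighted Einstein field equations on pure radiation waves*, arXiv:2407.10535.
4. J. Podolský, M. Žofka, *General Kundt spacetimes in higher dimensions*, Class. Quantum Grav. 26 (2009), 105008.
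5. J. Lewandowski, A. Szereszewski, P. Waluk, *Spacetimes foliated by non-expanding and Killing horizons: higher dimension*, arXiv:1605.07038.
6. T. Pawłowski, J. Lewandowski, J. Jezierski, *Spacetimes foliated by Killing horizons*, Class. Quantum Grav. 21 (2004), 1237–1252.
7. J. Lewandowski, A. Szereszewski, *Spacetimes foliated by non-expanding null surfaces in the presence of a cosmological constant*, arXiv:1809.07666.
8. M. Dunajski, J. Lucietti, *Intrinsic rigidity of extremal horizons*, arXiv:2306.17512.
9. W. Kamiński, A. Szereszewski, *Geometric origin of intrinsic rigidity for extremal horizons*, arXiv:2608.30759.
10. B. Ammann, J. Glöckle, K. Kröncke, *On pp-waves with lightlike parallel spinors*, arXiv:2602.14821.
11. B. Malgrange, *Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution*, Ann. Inst. Fourier 6 (1956), 271–355.
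12. N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.
13. P. T. Chruściel, H. S. Reall, P. Tod, *On non-existence of static vacuum black holes with degenerate components of the event horizon*, Class. Quantum Grav. 23 (2006), 549–554.
14. K. Hajian, A. Seraj, M. M. Sheikh-Jabbari, *NHEG mechanics: laws of near horizon extremal geometry (thermo)dynamics*, JHEP 03 (2014), 014.
15. J. A. Álvarez López, *The basic component of the mean curvature of Riemannian foliations*, Ann. Global Anal. Geom. 10 (1992), 179–194.
16. A. El Kacimi-Alaoui, *Opérateurs transversalement elliptiques sur un feuilletage riemannien et applications*, Compositio Math. 73 (1990), 57–106.
17. E. Witten, *Instability of the Kaluza–Klein vacuum*, Nuclear Phys. B 195 (1982), 481–492.
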